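\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{The shape of a subgaussian coordinate projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the rows of a matrix $\Gamma$ be independent copies of an isotropic subgaussian vector $X\in\R^n$, whose coordinates may be dependent. We describe $\Gamma T$ almost isometrically, for every symmetric convex body $T$ and up to Milman's critical dimension. There is a matrix-valued function $\Sigma$ such that, in every direction, all but $O(\log n)$ of the rows $X_i$ act as independent gaussian vectors with covariances $\Sigma(X_i)$.

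This yields an isomorphic Dvoretzky type theorem for a single subgaussian projection. It also shows that, away from sparse directions, an ensemble satisfies the almost isometric Dvoretzky--Milman theorem for all convex bodies if and only if it does so for Euclidean balls.
\end{abstract}

\section{Introduction}
A gaussian image of a convex body is almost a Euclidean ball, as long as its dimension stays below an explicit threshold. To state this fact, call $T\subset\R^n$ a \emph{body} if it is compact, convex, centrally symmetric and different from $\{0\}$. Let $|\cdot|$ be the Euclidean norm and $G$ the standard gaussian vector, and put
$$
\|x\|=\sup_{t\in T}\inr{x,t},\qquad \ell_*(T)=\E\|G\|,\qquad d_T=\sup_{t\in T}|t|,\qquad k_T^*=\Big(\frac{\ell_*(T)}{d_T}\Big)^2 .
$$
Given independent copies $X_1,\dots,X_N$ of a random vector $X$, let $\Gamma=\sum_{i=1}^N\inr{X_i,\cdot}e_i$. The set $\Gamma T\subset\R^N$ has the support function
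$$
h(z)=\Big\|\sum_{i=1}^N z_iX_i\Big\| .
$$
For $0<\eps<1/2$ write $\eta_\eps=\eps^2/\log(1/\eps)$.

\begin{Theorem}[Milman \cite{Mil}]\label{thm:Milman}
If $X=G$ and $N\le c_1\eta_\eps k_T^*$, then with probability at least $1-2\exp(-c_2\eps^2k_T^*)$ one has $|h(z)-\ell_*(T)|\le\eps\ell_*(T)$ for every $z\in S^{N-1}$.
\end{Theorem}

Mendelson \cite{Men14} asked what survives for other distributions and, more generally, for coordinate projections $P_\sigma F=\{(f(\omega_i))_{i=1}^N:f\in F\}$ of a subgaussian class of functions.

\begin{Definition}
A random vector $X$ is isotropic if it is centred and has identity covariance. It is then called $L$-subgaussian if $\E\exp(\inr{X,t}^2/L^2)\le2$ for every unit vector $t$.
\end{Definition}

For a compact, convex, symmetric class with a finite dimensional span the two settings coincide. Let $X$ list the values of an orthonormal basis of the span, multiplied by a random sign. Then $P_\sigma F$ is a set $\Gamma T$, up to reflections of the coordinates.

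It was shown in \cite{Men14}, using \cite{RV}, that a proportional coordinate projection of $P_\sigma F$ contains a cube of extremal size. The argument requires a condition on the oscillation of the gaussian process, or cotype 2 together with independent coordinates. Results on a single non-gaussian projection are known for special classes of bodies: for cotype 2 with a logarithmic loss in the dimension \cite{MTJ}, for $B_1^n$ \cite{LPRT}, and for $\ell_q$ balls \cite{ALSS}. Arbitrary bodies were treated by Mendelson \cite{Men22} and by Bartl and Mendelson \cite{BM}, using a product of two matrices, one of which has iid entries.

We consider a single projection, an arbitrary body and an arbitrary isotropic subgaussian vector. Neither ingredient of Milman's proof is then available: $\E h(z)$ depends on $z$, and $h(z)$ need not concentrate around any number. We show that $h(z)$ concentrates, at the gaussian rate, around a \emph{random} gaussian mean.

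\begin{Definition}
Let $m_T$ be the largest $m$ for which $(\R^n,\|\cdot\|)$ contains a $2$-isomorphic copy of $\ell_\infty^m$, and set
$$
\lambda_T=\log\big(e\min\{m_T,\ n/k_T^*\}\big).
$$
\end{Definition}
Thus $1\le\lambda_T\le\log(en)$, and $\lambda_T$ is bounded under any finite cotype assumption.

\vskip0.3cm
\noindent{\bf Theorem A.} {\it For every $L\ge1$ there are constants $\kappa,c_1,c_2,c_3$ with the following property. To each isotropic, $L$-subgaussian vector $X$ one can associate a measurable matrix-valued function $\Sigma$, with $0\preceq\Sigma(x)\preceq\kappa^2\Id$ and $\E\Sigma(X)=\Id$, such that for every body $T$, every $0<\eps<1/2$ and every $N\le c_1\eta_\eps k_T^*$, with probability at least $1-2\exp(-c_2\eps^2k_T^*)$,
$$
\bigg|\,h(z)-\E_G\Big\|\sum_{i\notin J}z_iX_i+\Big(\sum_{i\in J}z_i^2\Sigma(X_i)\Big)^{1/2}G\Big\|\,\bigg|\le\eps\ell_*(T)
$$
for all $z\in S^{N-1}$ and all $J\subset\{i:|z_i|\le c_3\eps^4/\sqrt{\lambda_T}\}$.}
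\vskip0.3cm

The dimension and the probability are those of Theorem \ref{thm:Milman}, and $\Sigma$ does not depend on $T$, $N$ or $\eps$. At most $C(L,\eps)\lambda_T$ coordinates of $z$ have to be left out of $J$. If $z$ has no large coordinates, $h(z)$ is given by an unconditional seminorm that is determined by one matrix for each sample point.

The first consequence is a Dvoretzky type theorem. Let $Q_I$ be the coordinate projection onto $\R^I$.

\vskip0.3cm
\noindent{\bf Theorem B.} {\it For every $L\ge1$ there are constants $c_0,\dots,c_5$ with the following property. Let $X$ be isotropic and $L$-subgaussian, let $k_T^*\ge c_0\lambda_T^2\log(e\lambda_T)$, and let $N\le c_1k_T^*$. With probability at least $1-2\exp(-c_2\min\{N,k_T^*/\lambda_T\})$ there is $I\subset\{1,\dots,N\}$ such that $|I|\ge c_3N$ and
$$
c_4\,\ell_*(T)\big(B_2^I\cap\lambda_T^{-1/2}B_\infty^I\big)\subset Q_I\Gamma T\subset c_5\,\ell_*(T)B_2^I .
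$$}

The cube found in \cite{Men14} has side of order $\ell_*(T)/\sqrt{N}$. Theorem B gives the whole ball, except for the part with very large coordinates. In general the subset $I$ is necessary and the factor $\lambda_T^{-1/2}$ is optimal (Section \ref{sec:remarks}).

The second consequence identifies the ensembles that behave like the gaussian one. Say that $X$ has \emph{thin shells} with rate $\psi:(0,1)\to(0,\infty)$ if, for every $r$, every orthogonal projection $P$ of rank $r$ and every $0<\delta<1$,
\begin{equation}\label{eq:shell}
\Pr\big(\big||PX|^2-r\big|>\delta r\big)\le2\exp(-\psi(\delta)r).
\end{equation}

\noindent{\bf Theorem C.} {\it Let $X$ be isotropic and $L$-subgaussian.
\begin{description}
\item{1.} Suppose that $X$ has thin shells with rate $\psi$. For every $0<\eps<1/2$ there is $c=c(L,\psi,\eps)>0$ such that for every body $T$ and every $N\le ck_T^*$, with probability at least $1-2\exp(-ck_T^*)$,
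\begin{equation}\label{eq:DM}
|h(z)-\ell_*(T)|\le\eps\ell_*(T)\quad\text{for all }z\in S^{N-1}\text{ with }\|z\|_\infty\le c/\sqrt{\lambda_T}.
\end{equation}
Moreover, Theorem B holds with $I=\{1,\dots,N\}$ and constants that depend on $L$ and $\psi$.
\item{2.} Conversely, suppose that the assertion about \eqref{eq:DM} holds for every $\eps$, with some $c(\eps)>0$, whenever $T$ is the Euclidean ball of a subspace. Then $X$ has thin shells, with a rate that depends only on the function $c(\cdot)$.
\end{description}}

Vectors with independent subgaussian coordinates satisfy \eqref{eq:shell}, by the Hanson--Wright inequality \cite{RV13}. For these vectors and a norm of cotype 2, Theorem C shows that $\Gamma T$ is isomorphic to a ball for $N\sim k_T^*$. This special case is the question at the end of \cite{Men14}.

A further projection removes both the thin shell condition and the restriction on $z$.

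\vskip0.3cm
\noindent{\bf Corollary D.} {\it Let $X\in\R^n$ and $Y\in\R^k$ be isotropic and $L$-subgaussian. Let $U$ be a $k\times N$ matrix, independent of $\Gamma$, whose columns are independent copies of $Y/\sqrt N$. If $N\ge c_1(L,\eps)(k_T^*+\lambda_T)$ and $k\le c_2(L)\eta_\eps k_T^*$, then with probability at least $1-2\exp(-c_3(L)\eps^2k_T^*)$,
$$
(1-\eps)\ell_*(T)B_2^k\subset U\Gamma T\subset(1+\eps)\ell_*(T)B_2^k .
$$}

In \cite{BM} the vector $Y$ may be heavy-tailed, but it has to be rotation invariant and $X$ must have iid coordinates. There, $N$ is of order at least $(k_T^*)^4$, and the radius is determined only up to a constant factor.

\vskip0.3cm
Our starting point is the coupling constructed by Hua, Song and Tudose \cite{HST} in their solution of Talagrand's convexity problem. From it we derive an exact identity: $X$ plus an independent gaussian vector equals a gaussian vector plus a conditionally gaussian one. We use the identity in a Lindeberg type scheme. The main difficulty is that the conditional covariance depends on the gaussian part, and we overcome it by estimating that covariance from a small random subsample. The idea of averaging conditional covariances over independent summands appears in the work of Eldan, Mikulincer and Zhai \cite{EMZ}. For log-concave summands, Brazitikos \cite{Bra} has shown that order $\log n$ terms suffice to bring the expectation of any norm close to its gaussian value.

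\vskip0.3cm
Some notation. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise, and $a\lesssim b$ means $a\le Cb$. From now on we write $\ell_*,d,k^*,\lambda$ without reference to $T$. We denote by $(\eps_i)$ independent random signs, and we set
$$
\Sigma_z=\sum_{i}z_i^2\Sigma(X_i).
$$
A bound $C\exp(-cu)$ on a probability will be rewritten as $2\exp(-c'u)$ without comment.

\section{Remarks on two model ensembles}\label{sec:remarks}
Two examples explain the form of the theorems.

\subsubsection*{Gaussian mixtures}
Let $X=BG$, where $B$ is a bounded random matrix that is independent of $G$ and satisfies $\E BB^*=\Id$. Conditionally on $B_1,\dots,B_N$, Milman's argument shows that $h(z)$ is close to $\E_G\|(\sum z_i^2B_iB_i^*)^{1/2}G\|$. Theorem A says that every subgaussian vector, even a finitely supported one, behaves like such a mixture.

If $B$ is $0$ or $\sqrt2\,\Id$ with equal probabilities, about half of the rows of $\Gamma$ vanish. Hence $\Sigma$ cannot be taken to be constant in Theorem A, and Theorem B requires a subset $I$.

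\subsubsection*{Random signs}
Let $\sqrt n\le k\le n$ and $T=B_1^n\cap\sqrt{\log(en/k)/k}\,B_2^n$. Then $\ell_*^2\sim\log(en/k)$ and $k^*\sim k$ (see \cite[Section 4]{Men14}), so $\lambda\lesssim\ell_*^2$. If $X$ is uniform on $\{-1,1\}^n$, then
$$
\Gamma T\subset B_\infty^N\subset C\ell_*\lambda^{-1/2}B_\infty^N .
$$
Thus the cube in Theorem B has the right size. Also, $h(z)\le\sqrt m$ if $z$ has $m$ coordinates equal to $m^{-1/2}$, so the threshold in \eqref{eq:DM} cannot be of larger order than $\lambda^{-1/2}$.

Now let $X$ be any isotropic $L$-subgaussian vector, let $N\le c(L)n$, and take $k=\max\{C(L)N,\sqrt n\}$. Theorem B gives
$$
c(L)\big(\sqrt{\log(en/N)}\,B_2^I\cap B_\infty^I\big)\subset Q_I\Gamma B_1^n .
$$
This is the inclusion proved in \cite{LPRT}, on all the coordinates, for matrices with independent entries. Here the vertices of the random polytope may be dependent.

\section{A few facts on gaussian averages}
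For an $n\times n$ matrix $A$ put $\ell(A)=\E\|AG\|$. By Jensen's inequality, $\ell(A)\le\ell(B)$ whenever $AA^*\preceq BB^*$. We will also use that
\begin{equation}\label{eq:ell}
\ell(AB)\le\ell(A)\|B\|_\op,\qquad \ell(A)\le\min\{\ell_*\|A\|_\op,\ d\|A\|_\HS\},
\end{equation}
and that $\ell((A+B)^{1/2})\le\ell(A^{1/2})+\ell(B^{1/2})$ for $A,B\succeq0$.

Let ${\cal B}$ be the set of symmetric matrices $M$ for which $\tr(MA)\le\ell(A)$ for all symmetric $A$. By the Hahn--Banach theorem, for every symmetric $A$ there is $M\in{\cal B}$ with $\tr(MA)=\ell(A)$. By \eqref{eq:ell},
\begin{equation}\label{eq:dual}
\tr|M|\le\ell_*\quad\text{and}\quad\|M\|_\HS\le d\qquad\text{for }M\in{\cal B}.
\end{equation}

Call $f$ \emph{$T$-Lipschitz} if $|f(x)-f(y)|\le\|x-y\|$. For $A\succeq0$ set $P_Af(x)=\E f(x+A^{1/2}G)$. Then $P_Af$ is $T$-Lipschitz as well, $P_AP_B=P_{A+B}$, and $|P_Af-f|\le\ell(A^{1/2})$.

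\begin{Lemma}\label{lem:cov}
Let $f$ be $T$-Lipschitz. If $A,B\succeq s\Id$ with $s>0$, then $|P_Af-P_Bf|\le\ell(A-B)/(2\sqrt s)$. For every $A\succeq0$ one has $|\ell(A^{1/2})-\ell_*|\le\ell(A-\Id)$.
\end{Lemma}
\proof Put $C_t=(1-t)A+tB$. By the heat equation and integration by parts,
$$
\frac{d}{dt}P_{C_t}f(x)=\frac12\,\E\inr{\nabla f(x+C_t^{1/2}G),\,(B-A)C_t^{-1/2}G}.
$$
The absolute value of this is at most $\frac12\ell(A-B)\|C_t^{-1/2}\|_\op$, and we integrate over $t$. For the second claim take $f=\|\cdot\|$ and $B=\Id$, and use $C_t\succeq t\Id$.
\endproof

The parameter $\lambda$ enters the proofs only through the next inequality. With $\log(en)$ in place of $\lambda$ it follows from the noncommutative Khintchine inequality. The dependence on $m_T$ is a matrix analogue of a contraction principle of Maurey and Pisier \cite{MP}.

\begin{Theorem}\label{thm:Khin}
If $A_1,\dots,A_N$ are independent, bounded, symmetric random matrices, then
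$$
\E\,\ell\Big(\sum_i(A_i-\E A_i)\Big)\lesssim\sqrt\lambda\,\Big(\sum_i\E\|A_i\|_\op^2\Big)^{1/2}\ell_* .
$$
\end{Theorem}

We need two lemmas. The first is a moment computation in the style of Buchholz \cite{Buc}.

\begin{Lemma}\label{lem:exp}
If $B_i$ are independent symmetric random matrices with $\|B_i\|_\op\le b_i$, then
$$
\Big\|\E\exp\Big(\sum_iB_i\Big)\Big\|_\op\le\prod_i\Big(1+\|\E B_i\|_\op+\|\E B_i^2\|_\op\frac{e^{b_i}-1-b_i}{b_i^2}\Big).
$$
\end{Lemma}
\proof Expand the exponential into words in the $B_i$. Let $\mu_i(0)=1$, $\mu_i(1)=\|\E B_i\|_\op$ and $\mu_i(r)=\|\E B_i^2\|_\op b_i^{r-2}$ for $r\ge2$. We claim that a word in which each $B_i$ occurs $r_i$ times has an expectation of norm at most $\prod_i\mu_i(r_i)$.

Apply the letters one at a time to a fixed vector, integrate out $B_i$ right after its last occurrence, and follow the $L_2$ norm of the resulting random vector. A letter that occurs once acts as $\E B_i$. Otherwise, its first occurrence acts on a vector independent of $B_i$ and costs a factor $\|\E B_i^2\|_\op^{1/2}$. Its last occurrence, followed by the integration, is the adjoint of that operation and costs the same. Every other occurrence costs $b_i$. This proves the claim.

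There are $(\sum r_i)!/\prod r_i!$ such words, so the total is at most $\prod_i\sum_r\mu_i(r)/r!$.
\endproof

For $s\ge0$ let $\omega(s)$ be the supremum of $\E\ell(B^{1/2})/\ell_*$ over all random matrices with $0\preceq B\preceq\Id$ and $\E B\preceq e^{-s}\Id$.

\begin{Lemma}\label{lem:omega}
There is $q$ with $2\le q\lesssim\lambda$ such that $\omega(s)\le4\cdot2^{-s/q}$ for all $s\ge0$.
\end{Lemma}
\proof By \eqref{eq:ell},
\begin{equation}\label{eq:crude}
\omega(s)\le\min\{1,\ \sqrt{n/k^*}\,e^{-s/2}\},
\end{equation}
so the bound holds with $q=4\log(en/k^*)$. It remains to prove it with some $q\lesssim\log(em_T)$.

We first find an integer $K\ge8$, with $\log K\lesssim\log(em_T)$, such that
\begin{equation}\label{eq:cotype}
\E\Big\|\sum_{i=1}^K\eps_ix_i\Big\|\ge\frac{20}{K}\sum_{i=1}^K\|x_i\|\qquad\text{for all }x_1,\dots,x_K .
\end{equation}
Suppose that \eqref{eq:cotype} fails for vectors of average norm $1$. Each has norm at most $20$, so at least $K/40$ of them have norm at least $1/2$. After normalization these have Rademacher average at most $40$, by the contraction principle. The Alon--Milman theorem \cite{AM} states that among $k$ unit vectors with Rademacher average at most $a$ there are $\lfloor\sqrt k/(2^7a)\rfloor$ that are $16a$-equivalent to the unit basis of $\ell_\infty$. James' blocking argument \cite{Jam} then gives $m_T\ge cK^c$. So a suitable $K$ exists.

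Let $q=\log K$ and $\Psi=\sup_s2^{s/q}\omega(s)$, which is finite by \eqref{eq:crude}. Fix $s\ge2q$ and $B$ as in the definition of $\omega(s)$. Let $H$ be the sum of $K$ independent copies $B_i$ of $B$, and put $r=s-q\ge q$. Then $\E H\preceq e^{-r}\Id$, and Lemma \ref{lem:exp} gives $\|\E e^{rH}\|_\op\le(1+e^{r-s})^K\le e$.

Write $H=\sum_{j\ge0}g_j(H)$, where $g_j(x)=\min\{(x-j)_+,1\}$. Since $g_j(x)\le e^{r(x-j)}$, we have $\E g_j(H)\preceq e^{1-jr}\Id$. Also $\E g_0(H)\preceq e^{-r}\Id$. Apply \eqref{eq:cotype} to the independent symmetric vectors $B_i^{1/2}G_i$:
$$
\frac{20\,\E\ell(B^{1/2})}{\ell_*}\le\frac{\E\ell(H^{1/2})}{\ell_*}\le\omega(r)+\sum_{j\ge1}\omega(jr-1)\le5\Psi2^{-r/q}=10\Psi2^{-s/q}.
$$
Hence $2^{s/q}\omega(s)\le\Psi/2$ for $s\ge2q$. For $s\le2q$ this quantity is at most $4$, and so $\Psi\le4$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:Khin}.} By symmetrization and conditioning, it is enough to treat $A=\sum\eps_iA_i$ for fixed matrices with $\sum\|A_i\|_\op^2=1$. Since $e^b-b\le e^{b^2}$, Lemma \ref{lem:exp} gives $\E e^{aA}\preceq e^{a^2}\Id$ for every real $a$. Let $\Pi_j$ be the spectral projection of $A^2$ onto $(4jq+4,\infty)$. Chernoff's bound yields $\E\Pi_j\preceq2e^{-jq-1}\Id\preceq e^{-jq}\Id$. As $A^2\preceq4\Id+4q\sum_{j\ge0}\Pi_j$,
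$$
\E\ell(A)\le\Big(2+2\sqrt q\sum_{j\ge0}\omega(jq)\Big)\ell_*\le(2+16\sqrt q)\,\ell_* .
$$
\endproof

\section{The covariance of a sample point}
From here on $X$ is isotropic and $L$-subgaussian. We use van Handel's form of Talagrand's comparison theorem.

\begin{Theorem}[\cite{vH}]\label{thm:vH}
There is $\kappa$ with $1\le\kappa\lesssim L$ such that $\E\varphi(2X)\le\E\varphi(\kappa G)$ for every convex $\varphi:\R^n\to\R$.
\end{Theorem}

In particular $\E\varphi(X)\le\E\varphi(\kappa G)$, and this inequality tensorizes. Let $p$ be a seminorm on $(\R^n)^N$ with Euclidean Lipschitz constant $b$. Applying the comparison to $e^{ap}$, $a>0$, and using gaussian concentration, we see that with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:upper}
p(X_1,\dots,X_N)\le\kappa\big(\E p(G_1,\dots,G_N)+b\sqrt{2u}\big).
\end{equation}
By Chevet's inequality, $\E\sup_{|z|=1}\|\sum z_iG_i\|\le\ell_*+d\sqrt N$. So if $N\le k^*$, then with probability at least $1-e^{-k^*/2}$,
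\begin{equation}\label{eq:diam}
h(z)\le3\kappa\ell_*|z|\qquad\text{for all }z\in\R^N.
\end{equation}

\subsection{An identity}

\begin{Lemma}\label{lem:identity}
One can realize $X$ together with standard gaussian vectors $G,G',\xi$ and a random matrix $0\preceq D\preceq\kappa^2\Id$, so that $G$ is independent of $X$, $\xi$ is independent of $(X,G',D)$, and
\begin{equation}\label{eq:identity}
X+\kappa G=\kappa G'+D^{1/2}\xi .
\end{equation}
\end{Lemma}

The coupling of $X$ with $G'$, and its martingale representation, are taken from \cite{HST,Song}. We repeat the short argument. Completing a martingale to a gaussian vector is a device used by Eldan and Lehec \cite{EL}.

\vskip0.2cm
\proof Replacing $X$ by $X/\kappa$, we may assume that $X$ is a centred vector for which Theorem \ref{thm:vH} holds with $\kappa=1$. Conditional expectations of $X$ have the same property, and the conclusion passes to weak limits of the joint laws, which are tight. So we may assume that $X$ takes finitely many values $x_i$, with probabilities $p_i>0$.

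For $u_i\in\R$ and $v_i\in\R^n$ let
$$
\Phi(u,v)=\E\log\sum_ip_ie^{u_i+\inr{v_i,G}}-\sum_ip_i\big(u_i+\inr{v_i,x_i}\big).
$$
Adding the same pair to every $(u_i,v_i)$ does not change $\Phi$, so consider the subspace $\sum p_i(u_i,v_i)=0$. On it the convex function $\varphi(y)=\max_i(u_i+\inr{v_i,y})$ is nonnegative, and $\E\varphi(G)>0$ unless $(u,v)=0$. The second sum in $\Phi$ is at most $\frac12\E\varphi(2X)\le\frac12\E\varphi(G)$. Therefore $\Phi\ge\min_i\log p_i+\frac12\E\varphi(G)$. Since $\E\varphi(G)$ is positively homogeneous in $(u,v)$, the function $\Phi$ attains its minimum. At a minimizer, the functions
$$
\pi_i(y)=\frac{p_ie^{u_i+\inr{v_i,y}}}{\sum_jp_je^{u_j+\inr{v_j,y}}}
$$
satisfy $\E\pi_i(G)=p_i$ and $\E\,G\pi_i(G)=p_ix_i$. They are log-concave and their sum is $1$.

By Caffarelli's theorem \cite{Caf}, a probability measure with a log-concave density relative to the gaussian measure is the image of the latter under a $1$-Lipschitz map. Let $\tau_{x_i}$ be such a map for the density $\pi_i/p_i$. Let $(W_t)$ be a Brownian motion independent of $X$, and set $G'=\tau_X(W_1)$. Then $G'$ is standard gaussian and $\E[G'|X]=X$. By the Clark--Ocone formula, $G'-X=\int_0^1\sigma_t\,dW_t$ with $\|\sigma_t\|_\op\le1$. Take an independent $\xi$ and put
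$$
D=\Id-\int_0^1\sigma_t\sigma_t^*\,dt,\qquad G=G'-X+D^{1/2}\xi .
$$
Integrating first over $\xi$, we get for every $y\in\R^n$
$$
\E\big[e^{i\inr{y,G}}\big|X\big]=e^{-|y|^2/2}\,\E\Big[\exp\Big(i\int_0^1\inr{\sigma_t^*y,dW_t}+\frac12\int_0^1|\sigma_t^*y|^2dt\Big)\Big|X\Big]=e^{-|y|^2/2},
$$
because the exponential is the final value of a bounded martingale. So $G$ is standard gaussian and independent of $X$.
\endproof

\begin{Definition}
Fix a realization as in Lemma \ref{lem:identity} and set $\Sigma(x)=\E[D\,|\,X=x]$.
\end{Definition}

Comparing covariances in \eqref{eq:identity} gives $\E\Sigma(X)=\Id$. Comparing second moments conditionally on $X$ gives, for every symmetric $A$,
$$
\inr{AX,X}-\tr(A\Sigma(X))=\kappa^2\,\E\big[\inr{AG',G'}-\tr A\,\big|\,X\big].
$$
By Jensen's inequality, the exponential moments of the left-hand side are bounded by those of a gaussian chaos. In particular, if $P$ is an orthogonal projection of rank $r$ and $0<\delta<1$,
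\begin{equation}\label{eq:HW}
\Pr\big(\big||PX|^2-\tr(P\Sigma(X))\big|>\delta r\big)\le2\exp(-c\delta^2r/\kappa^4).
\end{equation}

\subsection{Concentration around a random mean}
The following is our main estimate. It places no restriction on $N$, and $f$ need not be convex.

\begin{Theorem}\label{thm:main}
Let $f$ be $T$-Lipschitz, $z\in B_2^N$ and $u>0$. With probability at least $1-3e^{-u}$,
$$
\Big|f\Big(\sum_{i=1}^Nz_iX_i\Big)-\E_Gf\big(\Sigma_z^{1/2}G\big)\Big|\lesssim\kappa\Big(\big(\lambda\|z\|_\infty^2\big)^{1/8}\ell_*+d\sqrt u\Big).
$$
\end{Theorem}

\proof Let $S=\sum z_iX_i$ and $v=(\lambda\|z\|_\infty^2)^{1/4}$. The left-hand side is at most $\|S\|+\kappa\ell_*$, so by \eqref{eq:upper} we may assume that $0<v<1$. Then $z_i^2\le v$ for all $i$, and we can split the indices into $K\le2/v$ blocks $J_1,\dots,J_K$ with $\sum_{i\in J_j}z_i^2\le2v$. Put $s=2\kappa^2v$.

Let $(X_i,G_i,G_i',D_i,\xi_i)$ be independent copies of the variables in Lemma \ref{lem:identity}, and write $\X=(X_1,\dots,X_N)$. Independently of these, let $\zeta_1,\dots,\zeta_K$ be independent standard gaussian vectors, and let $R$ be a random set that contains each index independently with probability $v$.

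\vskip0.2cm
\noindent\emph{Step 1. Estimating the covariances from $R$.} Define
$$
H_j=\sum_{i\in J_j\setminus R}z_i^2D_i,\qquad C_j=\frac{1-v}{v}\sum_{i\in J_j\cap R}z_i^2\Sigma(X_i),\qquad V_j=(1-v)\sum_{i\in J_j}z_i^2\Sigma(X_i).
$$
Given $\X$, each of $H_j$ and $C_j$ is a sum of independent matrices and has mean $V_j$. In both cases the expected squared norms of the summands add up to at most $\kappa^4v^{-1}\sum_{i\in J_j}z_i^4\le2\kappa^4\|z\|_\infty^2$. Since $\sqrt\lambda\|z\|_\infty=v^2$, Theorem \ref{thm:Khin} shows that, almost surely,
\begin{equation}\label{eq:estimate}
\frac1{\sqrt s}\sum_{j=1}^K\E\big[\ell(H_j-V_j)+\ell(C_j-V_j)\,\big|\,\X\big]\lesssim\frac{K\kappa^2v^2\ell_*}{\sqrt s}\lesssim\kappa\sqrt v\,\ell_* .
\end{equation}
Note that this step costs nothing in probability.

\vskip0.2cm
\noindent\emph{Step 2. Replacing one block.} Let $a_j=(2v-\sum_{i\in J_j\setminus R}z_i^2)^{1/2}$ and, with all sums over $i\in J_j\setminus R$,
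$$
S_j=\sum z_iX_i,\qquad W_j=\kappa\Big(\sum z_iG_i+a_j\zeta_j\Big),\qquad W_j'=\kappa\Big(\sum z_iG_i'+a_j\zeta_j\Big).
$$
Given $(\X,R)$, the vector $W_j$ is gaussian with covariance $s\Id$. By \eqref{eq:identity},
$$
S_j+W_j=W_j'+\sum_{i\in J_j\setminus R}z_iD_i^{1/2}\xi_i .
$$
Given $\X$, $R$, $W_j'$ and the $D_i$, the last sum is gaussian with covariance $H_j$.

For $0\le j\le K$ set
$$
x_j=S_1+\dots+S_j,\qquad f_j=P_{s\Id+C_{j+1}+\dots+C_K}f,\qquad F_j=P_{s\Id}f_j(x_j).
$$
These are determined by $(\X,R)$, so for $j\ge1$
$$
F_j=\E\big[f_j(x_{j-1}+S_j+W_j)\,\big|\,\X,R\big]=\E\big[P_{H_j}f_j(x_{j-1}+W_j')\,\big|\,\X,R\big].
$$
Now $P_{C_j}f_j=f_{j-1}$, and Lemma \ref{lem:cov} gives $|P_{H_j}f_j-P_{C_j}f_j|\le\ell(H_j-C_j)/(2\sqrt s)$ everywhere. Put
$$
\Delta_j=f_{j-1}(x_{j-1}+W_j')-P_{s\Id}f_{j-1}(x_{j-1}).
$$
We have shown that
$$
\big|F_j-F_{j-1}-\E[\Delta_j|\X,R]\big|\le\frac{\E[\ell(H_j-C_j)|\X,R]}{2\sqrt s}.
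$$
Sum over $j$, average over $R$ and use \eqref{eq:estimate}. With $\Delta=\E[\sum_j\Delta_j|\X]$,
\begin{equation}\label{eq:telescope}
\big|\E[F_K-F_0|\X]\big|\le|\Delta|+C\kappa\sqrt v\,\ell_* .
\end{equation}

\noindent\emph{Step 3. The martingale.} Let ${\cal F}_j$ be generated by $R$, $(X_i)_{i\in R}$ and $(S_l,W_l')_{l\le j}$. All the functions $f_j$ are ${\cal F}_0$-measurable; this is the reason for introducing $R$. Thus $\Delta_j$ is ${\cal F}_j$-measurable. The vector $W_j'$ involves only $\zeta_j$ and the indices in $J_j\setminus R$, so given ${\cal F}_{j-1}$ it is gaussian with covariance $s\Id$. Since $f_{j-1}$ is $d$-Lipschitz for the Euclidean norm, gaussian concentration gives
$$
\E[e^{a\Delta_j}|{\cal F}_{j-1}]\le e^{a^2sd^2/2}\qquad(a\in\R).
$$
As $Ks\le4\kappa^2$, Jensen's inequality yields $\E e^{a\Delta}\le e^{2a^2\kappa^2d^2}$. Hence $|\Delta|\le\kappa d\sqrt{8u}$ with probability at least $1-2e^{-u}$.

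\vskip0.2cm
\noindent\emph{Step 4. The two ends.} We have $F_K=P_{2s\Id}f(S-\sum_{i\in R}z_iX_i)$, so
$$
\big|\E[F_K|\X]-f(S)\big|\le\sqrt{2s}\,\ell_*+\E_R\Big\|\sum_{i\in R}z_iX_i\Big\| .
$$
The last term is a $d$-Lipschitz seminorm of $\X$ whose gaussian mean is at most $\sqrt v\,\ell_*$. By \eqref{eq:upper} it is at most $\kappa(\sqrt v\,\ell_*+d\sqrt{2u})$ with probability at least $1-e^{-u}$.

Next, $F_0=P_{2s\Id+\sum C_j}f(0)$ and $\sum V_j=(1-v)\Sigma_z$. By Lemma \ref{lem:cov} and \eqref{eq:estimate}, $\E[F_0|\X]$ is within $C\kappa\sqrt v\,\ell_*$ of $P_{2s\Id+(1-v)\Sigma_z}f(0)$. The latter is within $(\sqrt{2s}+\kappa\sqrt v)\ell_*$ of $P_{\Sigma_z}f(0)$. Together with \eqref{eq:telescope} and Step 3, this proves the theorem.
\endproof

\noindent{\bf Proof of Theorem A.} Let $\delta=c\eps/\kappa$. For each $J$, choose a $\delta$-net in the set
$$
\{z\in S^{N-1}:\ |z_i|\le\delta^4/\sqrt\lambda\ \text{ for all }i\in J\}.
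$$
The nets have at most $(6/\delta)^N$ points in all. For each point, condition on $(X_i)_{i\notin J}$ and apply Theorem \ref{thm:main} to $(z_i)_{i\in J}$, with $f(x)=\|\sum_{i\notin J}z_iX_i+x\|$ and $u=\delta^2k^*$. If $N\log(6/\delta)\le\delta^2k^*/2$, then with probability at least $1-3e^{-\delta^2k^*/2}$ the error is at most $C\kappa\delta\ell_*$ on all the nets.

The function being compared with $h$ is the seminorm
$$
z\mapsto\E_{G_1,\dots,G_N}\Big\|\sum_{i\notin J}z_iX_i+\sum_{i\in J}z_i\Sigma(X_i)^{1/2}G_i\Big\| .
$$
On the event \eqref{eq:diam}, both seminorms are at most $4\kappa\ell_*|z|$. So passing from the nets to all $z$ costs at most $8\kappa\delta\ell_*$.
\endproof

\section{Subgaussian Dvoretzky type theorems}

\subsection{The isomorphic estimate}
Choose $M_0\in{\cal B}$ with $\tr M_0=\ell(\Id)=\ell_*$. By \eqref{eq:dual}, $M_0\succeq0$. Set
$$
{\cal A}=\{x:\tr(M_0\Sigma(x))\ge\ell_*/2\},\qquad I=\{i:X_i\in{\cal A}\}.
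$$
The variable $\tr(M_0\Sigma(X))$ has mean $\ell_*$ and is at most $\kappa^2\ell_*$, so $\Pr(X\in{\cal A})\ge1/(2\kappa^2)$. Hence $|I|\ge N/(4\kappa^2)$ with probability at least $1-e^{-c(L)N}$.

\begin{Lemma}\label{lem:spread}
There are $a,b>0$ that depend only on $L$, and an integer $m\le C(L)\lambda$, with the following property. For any $N$, any $x\in\R^n$, and any $w\in\R^N$ with $1/2\le|w|\le1$ and $\|w\|_\infty\le m^{-1/2}$,
$$
\Pr\Big(\supp w\subset I\ \text{ and }\ \Big\|x+\sum w_iX_i\Big\|\le a\ell_*\Big)\le3e^{-bk^*}.
$$
\end{Lemma}
\proof Suppose that $\supp w\subset I$. By the symmetry of $G$ and \eqref{eq:ell},
$$
\E_G\|x+\Sigma_w^{1/2}G\|\ge\ell(\Sigma_w^{1/2})\ge\frac{\ell(\Sigma_w)}\kappa\ge\frac{\tr(M_0\Sigma_w)}\kappa\ge\frac{\ell_*}{8\kappa}.
$$
Take $a=1/(16\kappa)$. Apply Theorem \ref{thm:main} with $u=bk^*$, choosing $m$ and $b$ so that the error there is less than $a\ell_*$.
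\endproof

Sparse vectors are reduced to this case by repeating their large coordinates. The assumption of Theorem B allows us to suppose that $3e^{-bk^*}\le1$ and $m\le k^*$.

\begin{Lemma}\label{lem:sparse}
If $|\supp z|\le m$ and $\|z\|_1=\sqrt m$, then
$$
\Pr\big(\supp z\subset I\ \text{ and }\ h(z)\le a\ell_*\big)\le2e^{-bk^*/(2m)} .
$$
\end{Lemma}
\proof Denote the probability by $p$. For $i\in\supp z$ let $r_i$ be the least element of $\{1,2,4,\dots\}$ with $r_i\ge\sqrt m|z_i|$. Then $r=\max r_i\le2m$ and $\sum r_i\le3m$. Take independent copies $X_{i,l}$ of $X$, for $0\le l<r_i$, and put
$$
Z_l=\sum_iz_iX_{i,\,l\bmod r_i}\qquad(0\le l<r).
$$
Let $E_j$ be the event that for every $l<2^j$, the vectors appearing in $Z_l$ belong to ${\cal A}$ and $\|Z_l\|\le a\ell_*$. Thus $\Pr(E_0)=p$.

Let $2^{j+1}\le r$ and condition on all $X_{i,l}$ with $r_i\le2^j$. The arrays used for $0\le l<2^j$ and for $2^j\le l<2^{j+1}$ are then independent and identically distributed. By the Cauchy--Schwarz inequality, $\Pr(E_{j+1})\ge\Pr(E_j)^2$. So $\Pr(E_{\log_2r})\ge p^r$.

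On that event all the $X_{i,l}$ belong to ${\cal A}$, and the average
$$
\frac1r\sum_{l<r}Z_l=\sum_i\sum_{l<r_i}\frac{z_i}{r_i}X_{i,l}
$$
has norm at most $a\ell_*$. Its coefficient vector $w$ has at most $3m$ entries, $\|w\|_1=\sqrt m$ and $\|w\|_\infty\le m^{-1/2}$. Hence $1/\sqrt3\le|w|\le1$, and Lemma \ref{lem:spread} gives $p^r\le3e^{-bk^*}$.
\endproof

\noindent{\bf Proof of Theorem B.} In this proof constants depend on $L$. The upper inclusion is \eqref{eq:diam}, and we work on that event. Put $\delta=a/(24\kappa)$, so that moving $z$ by $\delta$ changes $h(z)$ by at most $a\ell_*/8$.

For each $J$ with $|J|\le m$, take a $\delta$-net in $\{z\in\R^J:\|z\|_1=\sqrt m\}$. There are at most $\exp(Cm\log(ek^*))$ points in all. If $c_0$ is large enough, then $Cm\log(ek^*)\le bk^*/(4m)$. By Lemma \ref{lem:sparse}, outside an event of probability $2e^{-bk^*/(4m)}$,
\begin{equation}\label{eq:sparse}
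h(z)\ge\frac{a\ell_*}{2}\cdot\frac{\|z\|_1}{\sqrt m}\qquad\text{for all }z\in\R^I\text{ with }|\supp z|\le m .
\end{equation}

For a general $z$ write $z=z'+z''$, where $z'$ keeps the $m$ coordinates of largest absolute value (all of them if $N\le m$). Let $\nu(z)=\max\{\|z'\|_1/\sqrt m,\ |z''|\}$. For each $J\subset\{1,\dots,N\}$ take a $\delta$-net in $\{z\in\R^J:\nu(z)=1\}$. Here $z''\in B_2^N$ and $z'$ is an $m$-sparse vector in $\sqrt mB_2^N$. So the nets can be chosen with at most $\exp(C(N+m\log(ek^*)))$ points in all. Fix one of these points, $z$, and condition on $(X_i)_{i\in\supp z'}$.

If $|z''|=1$, then $\|z''\|_\infty\le\|z'\|_1/m\le m^{-1/2}$. By Lemma \ref{lem:spread}, outside an event of probability $3e^{-bk^*}$, $\supp z\subset I$ implies $h(z)\ge a\ell_*$.

Otherwise $\|z'\|_1=\sqrt m$. Choose $t\in T$ with $\inr{t,\sum z_i'X_i}=h(z')$. The variable $\inr{t,\sum z_i''X_i}$ is subgaussian with constant $Cd$. So outside an event of probability $2e^{-ck^*}$ we have $h(z)\ge h(z')-a\ell_*/4$. By \eqref{eq:sparse}, this is at least $a\ell_*/4$ when $\supp z\subset I$.

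For $c_1$ small and $c_0$ large the union bound applies, and it gives $h(z)\ge a\ell_*\nu(z)/8$ for all $z\in\R^I$. The restriction of $h$ to $\R^I$ is the support function of $Q_I\Gamma T$, while the support function of $B_2^I\cap m^{-1/2}B_\infty^I$ is at most $2\nu$. Since $m\le C\lambda$, the lower inclusion follows.
\endproof

\subsection{The almost isometric estimate}

\noindent{\bf Proof of Theorem C.} Assume \eqref{eq:shell}, fix $0<\delta<1$, and let $A_i=\Sigma(X_i)-\Id$. Note that $\|A_i\|_\op\le\kappa^2$. In the proof of part 1, the constants $c_1,c_2$ depend on $L$, $\psi$ and $\delta$.

We first test $A_i$ against a single matrix. If $P$ is a projection of rank $r$, then \eqref{eq:shell} and \eqref{eq:HW} give
$$
\E\big(|\tr(PA_i)|-2\delta r\big)_+\le4\kappa^2re^{-c_1r}.
$$
Let $M\in{\cal B}$. Write its positive part as $\sum_r(\mu_r-\mu_{r+1})P_r$, where $\mu_1\ge\mu_2\ge\dots$ are its eigenvalues and $P_r$ is a projection of rank $r$. By \eqref{eq:dual}, the terms with $r\le r_0=\delta^2k^*/\kappa^4$ have total trace at most $\sqrt{r_0}\,d$. They therefore contribute at most $\delta\ell_*$ to $|\tr(MA_i)|$. Apply the last display to the other terms, and treat the negative part of $M$ in the same way. As $\tr|M|\le\ell_*$,
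\begin{equation}\label{eq:test}
\E\big(|\tr(MA_i)|-4\delta\ell_*\big)_+\le4\kappa^2\ell_*e^{-c_2k^*}\qquad\text{for every }M\in{\cal B}.
\end{equation}
With $M=M_0$ and $\delta=1/16$ this gives $\Pr(X\notin{\cal A})\le16\kappa^2e^{-c_2k^*}$. A union bound over $i$ proves the claim about Theorem B.

Now fix $z\in S^{N-1}$ and let $A=\Sigma_z-\Id=\sum z_i^2A_i$. Split $A$ at random into $A^\pm=\sum_{i:\eps_i=\pm1}z_i^2A_i$. Choose $M\in{\cal B}$, as a measurable function of $A^+$, with $\tr(MA^+)=\ell(A^+)$. Then
$$
\ell(A)\le2\tr(MA^+)+\ell(A^+-A^-)\le2\tr(MA^-)+3\ell(A^+-A^-).
$$
Average over the signs. Since $A^+-A^-=\sum\eps_iz_i^2A_i$, Theorem \ref{thm:Khin} gives
$$
\ell(A)\le8\delta\ell_*+C\kappa^2\sqrt\lambda\|z\|_\infty\ell_*+2\E_\eps\big(\tr(MA^-)-4\delta\ell_*\big)_+ .
$$
Given the signs, $M$ is independent of the summands of $A^-$. By \eqref{eq:test} and convexity, the last term has expectation at most $8\kappa^2\ell_*e^{-c_2k^*}$. Suppose that $C\kappa^2\sqrt\lambda\|z\|_\infty\le\delta$. By Markov's inequality and Lemma \ref{lem:cov},
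$$
|\ell(\Sigma_z^{1/2})-\ell_*|\le\ell(A)\le10\delta\ell_*
$$
with probability at least $1-8\kappa^2\delta^{-1}e^{-c_2k^*}$.

The seminorm $z\mapsto\ell(\Sigma_z^{1/2})$ is at most $\kappa\ell_*|z|$. So if $N\log(3/\delta)\le c_2k^*/2$, a $\delta$-net extends the estimate to all such $z$, with error $11\kappa\delta\ell_*$. Take $\delta=\eps/(22\kappa)$. Theorem A, applied with $\eps/2$ and $J=\{1,\dots,N\}$, now gives \eqref{eq:DM}.

For part 2, let $P$ have rank $r$ and $T=PB_2^n$. Then $d=1$, $r-1\le\ell_*^2\le r$ and $\lambda<3$. Let $c=c(\eps)$ and $N=\lceil3/c^2\rceil$, and suppose that $r$ is large in terms of $\eps$ and $c$. Then \eqref{eq:DM} applies to every $z\in\{\pm N^{-1/2}\}^N$. Averaging $h(z)^2$ over these vectors shows that
$$
\Big|\frac1N\sum_{i=1}^N|PX_i|^2-r\Big|\le3\eps r
$$
with probability at least $1-2e^{-c(r-1)}$. By independence, each of the events $\{|PX|^2>(1+3\eps)r\}$ and $\{|PX|^2<(1-3\eps)r\}$ has probability at most $(2e^{-c(r-1)})^{1/N}$. This is \eqref{eq:shell} with $\delta=3\eps$. For the remaining, bounded values of $r$, \eqref{eq:shell} is trivial once $\psi(\delta)$ is small enough.
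\endproof

\subsection{A further projection}

\noindent{\bf Proof of Corollary D.} Let $\delta=c\eps/\kappa$, fix $\theta\in S^{k-1}$ and put $y=U^*\theta$. The support function of $U\Gamma T$ at $\theta$ is $h(y)$.

Choose $\beta=\beta(L,\delta)$ so that $\E\inr{Y,\theta}^2\mathbf 1_{\{|\inr{Y,\theta}|>\beta\}}\le\delta^2/2$. Let $y'$ keep the coordinates of $y$ whose absolute value is at most $\beta/\sqrt N$. By Bernstein's inequality, $||y|-1|\le\delta$ and $|y-y'|\le\delta$ with probability at least $1-2e^{-c(L,\delta)N}$. In that case $z=y'/|y'|$ satisfies $|y-z|\le3\delta$ and $\|z\|_\infty\le2\beta/\sqrt N$.

Condition on such a $y$, and let $N\ge C(L,\delta)(k^*+\lambda)$. Each of the quantities
$$
h(y-z),\qquad|h(z)-\ell(\Sigma_z^{1/2})|,\qquad\ell(\Sigma_z-\Id)
$$
is at most $C\kappa\delta\ell_*$ with probability at least $1-3e^{-\delta^2k^*}$. For the first this follows from \eqref{eq:upper}, and for the second from Theorem \ref{thm:main}. The third has mean at most $C\kappa^2\sqrt\lambda\|z\|_\infty\ell_*$ by Theorem \ref{thm:Khin}. It changes by at most $\kappa^2z_i^2\ell_*$ when $X_i$ is changed, so the bounded differences inequality applies.

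By Lemma \ref{lem:cov}, $|h(U^*\theta)-\ell_*|\le\eps\ell_*/4$ with probability at least $1-Ce^{-\delta^2k^*}$. Since $\theta\mapsto h(U^*\theta)$ is a seminorm, a union bound over an $\eps/4$-net of $S^{k-1}$ completes the proof.
\endproof

Two points remain open. The power $\eps^4$ in Theorem A is probably not the best one. We also do not know whether Theorem B holds under the weaker condition $k_T^*\ge C(L)\lambda_T$. The stronger condition comes from the union bound over sparse vectors, and because of it Theorem B does not formally contain Theorem A of \cite{Men14}.

\end{document}
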